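\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Breaking the $4/3$ Barriers in Selfish Bin Packing and Scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In selfish bin packing, items choose bins so as to minimize their shares of the bin costs. The sharing rule is fixed before the items are known, and each bin sees only its own contents. The best known rule, due to Wang and Zhang, has \emph{price of anarchy} ($PoA$) $4/3$. We show that for every $\varepsilon>0$ there is a rule with nonnegative shares and $PoA\le 1+\varepsilon$. A Nash equilibrium always exists and can be found in polynomial time, and all but a constant number of bins are exactly budget-balanced. Such exceptions are necessary: if all bins are budget-balanced, or all bins use the same rule, then $PoA\ge 4/3$ even when negative payments are allowed. We also consider selfish scheduling on $m$ identical machines, where the best known coordination mechanism, given by Christodoulou, Koutsoupias and Nanavati in 2004, has $PoA=4/3-1/(3m)$. We design a mechanism with a unique equilibrium and $PoA\le 5/4-\delta$ for all $m$, where $\delta>0$ is an absolute constant.
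\end{abstract}

\section{Introduction}
Bin packing asks for a partition of items with sizes in $(0,1]$ into as few unit bins as possible. A central planner can solve it almost optimally. For each fixed $\varepsilon>0$, the scheme of Fernandez de la Vega and Lueker \cite{FL81} uses $(1+\varepsilon)OPT+O(1)$ bins and runs in polynomial time.

In the selfish version there is no planner. A used bin costs one unit, a cost-sharing rule tells its items what to pay, and an item moves whenever another bin with enough room would charge it less. A packing in which no item wants to move is a Nash equilibrium (NE). A rule is judged by its asymptotic price of anarchy \cite{KP99,EK11},
\[
PoA=\limsup_{k\to\infty}\ \sup_{I:\,OPT(I)=k}\ \max_{\pi\in NE(I)}\frac{n(\pi)}{k},
\]
where $n(\pi)$ counts the bins used by $\pi$. The basic design question is whether selfish items under local rules can do as well as an approximation scheme. This paper shows that they can, at the cost of a bounded total subsidy, and that they cannot under exact budget balance.

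\subsection{Related Work}
Bil\`o \cite{B06} introduced the game, with shares proportional to sizes. The $PoA$ of that rule lies between $1.6416$ and $1.6428$ \cite{EK11,YZ08}, and one of its equilibria can be computed in polynomial time \cite{YZ08}. Specially designed rules reduced the $PoA$ to $1.5$ \cite{N18}, $1.4748$ \cite{C21}, $22/15$ \cite{ZZ20} and about $1.4545$ \cite{DKT19}. Wang and Zhang \cite{WZ22} then reached $4/3$. This matches a lower bound of D\'osa, Kellerer and Tuza \cite{DKT19} for rules under which no item is ever drawn to an empty bin. Wang and Zhang raise the question of a $PoA$ arbitrarily close to one, observe that it requires leaving this class of rules, and suggest negative payments as a way out. They also study a rule that lets the planner cover part of the cost of every bin. Its $PoA$ is again $4/3$.

Rules that depend on the resource and need not balance the budget have been studied for other cost-sharing games. Christodoulou, Gkatzelis and Sgouritsa \cite{CGS17} use overcharging. Gkatzelis, Pountourakis and Sgouritsa \cite{GPS21} use players known in advance to destabilize bad outcomes. Removing an unwanted equilibrium by means of a subgame without a pure equilibrium is a classical device of implementation theory \cite{M99}. Our rule uses this device, but knows nothing about the players. It also draws on the standard connection between cost shares and LP duality \cite{DIN99}.

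A second $4/3$ barrier appears in selfish scheduling. In the paper that introduced coordination mechanisms, Christodoulou, Koutsoupias and Nanavati \cite{CKN09} obtained $PoA=4/3-1/(3m)$ for the makespan on $m$ identical machines, and left open whether this can be improved. Their mechanism uses small delays to make Graham's LPT schedule \cite{G69} the unique equilibrium. Other natural policies are worse \cite{ILMS09}, and Kollias \cite{K13} showed that an improvement for mixed equilibria needs delays or preemption. We know of no earlier improvement. A related centralized problem is online scheduling of jobs that arrive in nonincreasing order of size \cite{SSW00}. There the best ratio known to us for general $m$ is $5/4$, due to Cheng, Kellerer and Kotov \cite{CKK12}.

\subsection{Our Contributions}
Our main result is a local rule for selfish bin packing with $PoA\le 1+\varepsilon$. Its shares are nonnegative, and every instance has an NE that is computable in polynomial time. Only finitely many bins, whose number depends on $\varepsilon$ alone, are not budget-balanced. These bins force the payments in every NE to be an approximately feasible dual solution of the configuration LP \cite{GG61}, apart from a few bins and the tiny items. An equilibrium therefore certifies its own near-optimality.

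Next we show that the exceptional bins cannot be avoided. If the payment of an item that is alone does not depend on its bin, then $PoA\ge 4/3$. In particular, negative payments by themselves do not help, and the rule of \cite{WZ22} is optimal among all budget-balanced local rules.

Finally, we give a coordination mechanism for identical machines with $PoA\le 5/4-\delta$, for pure, mixed and correlated equilibria. It improves on \cite{CKN09} for every $m\ge4$. Its equilibrium is the output of an online algorithm for sorted jobs, so the bound of \cite{CKK12} for general $m$ is improved as well. The constant $\delta$ is very small, and we do not compute it.

\medskip
\noindent\textbf{Organization of the Paper.} Section \ref{se:model} defines the game and the rule, and Section \ref{se:analysis} analyzes its equilibria. Section \ref{se:lower} proves the lower bound. Section \ref{se:sched} treats scheduling, and Section \ref{se:con} lists open questions.

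\section{Game Model and an Audited Cost-Sharing Scheme}\label{se:model}

\subsection{Definitions}
An item $i$ has a name, which is a positive integer, and a size $s_i\in(0,1]$. An instance is any finite set of items with distinct names. We write $i\prec j$ if $s_i<s_j$, or if the sizes are equal and $i$ has the smaller name. The words ``smaller'' and ``larger'' refer to this order. In arithmetic expressions an item may stand for its size. There are infinitely many bins, numbered $1,2,\ldots$, and a packing assigns the items to bins so that every load is at most $1$.

\begin{definition}
A \emph{local rule} specifies a real share $c_b(i,X)$ for every bin $b$, every set $X$ of items with total size at most $1$, and every $i\in X$. It does not depend on the instance. A packing is an \emph{NE} if no item can strictly lower its share by moving to another bin, empty or not, in which it fits.
\end{definition}

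\begin{definition}
A rule is \emph{stable} if every instance has an NE. Bin $b$ is \emph{budget-balanced} if $\sum_{i\in X}c_b(i,X)=1$ for every nonempty $X$. A rule is \emph{neutral} if $c_b(i,\{i\})$ does not depend on $b$.
\end{definition}

A rule is neutral whenever all bins are budget-balanced, and also whenever all bins use the same shares.

\subsection{The audited scheme}
Suppose that no set of items that fits in one bin pays much more than $1$ in total. Summing over an optimal packing shows that all items together pay little more than $OPT$. They can then finance little more than $OPT$ budget-balanced bins. We enforce this condition with \emph{audit bins}, which have no stable contents when it fails. \emph{Reserve bins} absorb the few items that cannot pay for a whole bin at such prices.

Fix an integer $L\ge 10$ and put
\[
\eta=1/L,\qquad G=L^3,\qquad \gamma=1/G,\qquad Q=\{0,\gamma,2\gamma,\ldots,1\}.
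\]
An item is \emph{big} if its size exceeds $\eta$, and \emph{tiny} otherwise. A bin holds fewer than $L$ big items. For a big item let $h(i)=1/\lfloor 1/s_i\rfloor$, so that $s_i\le h(i)<2s_i$. A big item is \emph{overcharged} if it pays more than $(1+2\eta)h(i)$.

A list of big items $x_1\prec\cdots\prec x_k$ with $k\le N$ is \emph{$N$-light} if it is empty or
\[
x_1+\cdots+x_{k-1}+(N-k+1)x_k\le 1 .
\]
A list stays $N$-light when we pass to a prefix or replace entries by smaller items. A list $x_1\prec\cdots\prec x_r$ is \emph{overpriced at} $q\in Q^r$ if there are integers $n_j\ge0$ with
\[
\sum_j n_jx_j\le 1\qquad\text{and}\qquad \sum_j n_jq_j>1+\eta .
\]
The rule has four kinds of bins.

\paragraph{Ordinary bins.} Each ordinary bin posts a vector $q\in Q^r$ with $1\le r<L$ and $\sum_jq_j=1$. Every such vector is posted by infinitely many bins, in cyclic order. Let $x_1\prec\cdots\prec x_k$ be the big items of a nonempty ordinary bin, and let $H=\sum_jh(x_j)$.
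\begin{itemize}
\item If $(1+2\eta)H<1$, the bin is \emph{deficient}. All its items share the unit cost in proportion to their sizes.
\item Otherwise the bin is \emph{regular}, and its tiny items pay $0$. Each $x_j$ pays $q_j$, provided that $k=r$ and that this overcharges no item. If not, each $x_j$ pays $h(x_j)/H$.
\end{itemize}
Ordinary bins are budget-balanced, and a regular bin overcharges no item.

\paragraph{Audit bins.} There is one audit bin $A(N,q)$ for each $2\le r\le N<L$ and each $q\in Q^r$. If it holds a tiny item or more than $r$ items, then every item in it pays $2$. Otherwise let $x_1\prec\cdots\prec x_k$ be its contents.
\begin{itemize}
\item The contents are \emph{admissible} if they are $N$-light and $k<r$. Then each $x_j$ pays $q_j$.
\item They form an \emph{alarm} if $k=r$, they are overpriced at $q$, and $(x_1,\ldots,x_{r-2},x_r)$ is not $N$-light. Then $x_r$ pays $q_r$ and the other items pay $2$.
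\item In all other cases $x_k$ pays $2$, and $x_j$ pays $q_j$ for $j<k$.
\end{itemize}

\paragraph{Reserve bins.} Let $\sigma$ be $L$ times the number of audit bins, and put
\[
E=10LG^2,\qquad M=\sigma+L,\qquad M_0=L(E+\sigma+GM).
\]
There are $M_0$ reserve bins of price $0$, and $M$ reserve bins of each positive price in $Q$. A big item alone in a reserve bin pays its price. With any other contents, every item pays $2$.

\paragraph{The overflow bin.} There is one overflow bin. If it holds only tiny items, they share the unit cost in proportion to their sizes. Otherwise every item in it pays $2$.

\medskip
Let $K=2^{O(L\log L)}$ be the number of bins that are not ordinary. For fixed $L$, all shares are computable in polynomial time. Our main result follows from Theorems \ref{th:exist} and \ref{th:poa} below by taking $L\ge3/\varepsilon$.

\begin{theorem}\label{th:main}
For every $\varepsilon>0$ there is a stable local rule with nonnegative shares and $PoA\le1+\varepsilon$, in which all but finitely many bins are budget-balanced. For fixed $\varepsilon$, the shares and an NE can be computed in polynomial time.
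\end{theorem}

\begin{remark}
No item pays $2$ in an NE, since an empty ordinary bin charges $1$. Hence in every NE the total payment differs from the number of used bins by at most the constant $LK$.
\end{remark}

\section{A Nearly Efficient Cost-Sharing Rule}\label{se:analysis}

\subsection{Existence of Equilibria}

\begin{theorem}\label{th:exist}
The audited rule is stable. For fixed $L$, an NE can be computed in polynomial time.
\end{theorem}

We need feasible prices that finance all but a constant number of bins. They cannot do so exactly, because the additive gap of the configuration LP is unbounded \cite{O26,D26}. The next lemma shows that a small error in each bin is enough. Its proof uses linear grouping \cite{FL81,KK82}.

Let $Y$ be the polytope of nonnegative vectors $y$, indexed by the big items and nondecreasing along $\prec$, such that $y(C)\le1$ for every \emph{multiset} $C$ of big items of total size at most $1$. Here $y(C)$ is the sum of $y$ over $C$.

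\begin{lemma}\label{le:prices}
For fixed $L$, one can find in polynomial time a packing $\pi$ of the big items and a vector $y\in Y$ such that $y(B)>1-\gamma$ for all but at most $E$ bins $B$ of $\pi$.
\end{lemma}
\begin{proof}
Put $d=2LG$ and start with any packing $\pi$ of the big items. By LP duality,
\begin{equation}\label{eq:minimax}
\min_{y\in Y}\sum_{B\in\pi}\max\{0,\,1-\gamma/2-y(B)\}
=\max_{z\in[0,1]^\pi}\ \min_{y\in Y}\sum_{B\in\pi}z_B\bigl(1-\gamma/2-y(B)\bigr).
\end{equation}
The programs have polynomial size for fixed $L$. If their value is at most $2d+2$, then an optimal $y$ has $y(B)\le1-\gamma$ for at most $2G(2d+2)\le E$ bins, and we are done. Otherwise we find a packing with fewer bins and repeat.

So suppose that the value exceeds $2d+2$. Take an optimal $z$ and let $Z=\sum_Bz_B>0$. Give every item of $B$ the mass $z_B$. The total mass is less than $LZ$. We can therefore cut the sorted items into at most $d$ consecutive groups, with masses $\mu_g\le LZ/d+1=\gamma Z/2+1$. Let $t_g$ be the largest item of group $g$, where $t_1\prec t_2\prec\cdots$.

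Consider the configuration LP that covers $\mu_g$ copies of each $t_g$ by a minimum fractional number of bins. Let $V$ be its value and $\lambda\ge0$ an optimal dual solution, so that $V=\sum_g\mu_g\lambda_g$. Define
\[
y_i=\max\bigl(\{0\}\cup\{\lambda_g:t_g\preceq i\}\bigr).
\]
Then $y\in Y$, because replacing an item by a smaller one keeps a multiset feasible. With the convention $y_{t_0}=0$, monotonicity and \eqref{eq:minimax} give
\[
V\le\sum_g\mu_gy_{t_g}\le\sum_g\mu_gy_{t_{g-1}}+\max_g\mu_g
\le\sum_Bz_By(B)+\frac{\gamma Z}{2}+1<Z-2d-1 .
\]

Now take a vertex $z'$ of the polytope of vectors in $[0,1]^\pi$ that have sum $Z$ and give the same group masses as $z$. It has at most $d+1$ fractional entries. So at least $Z-d-1$ bins have $z'_B=1$, and together they hold at most $\mu_g$ items of each group $g$. Rounding up a basic optimal solution of the configuration LP packs these items into at most $V+d<Z-d-1$ bins. This saves a bin.
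\end{proof}

\noindent\textbf{Proof of Theorem \ref{th:exist}}
\begin{proof}
Take $\pi$ and $y$ from Lemma \ref{le:prices}, and call a bin of $\pi$ \emph{tight} if $y(B)>1-\gamma$. Let $\bar y_i$ be $y_i$ rounded down to $Q$, and put $p_i=\min\{1,\bar y_i+L\gamma\}$. The vector $p$ is positive and nondecreasing. Since $L^2\gamma=\eta$,
\begin{equation}\label{eq:feas}
p(C)\le1+\eta\quad\text{for every multiset $C$ of big items of total size at most }1.
\end{equation}
In particular $p_i\le(1+\eta)h(i)$.

A tight bin has $1-L\gamma<\bar y(B)\le1$. Charge its items $\bar y_i$, and add the missing amount to the charge of the largest one. These charges lie in $Q$, sum to $1$, and are at most $p_i$. Hence $B$ is regular, and pays exactly these charges, when it is put in an ordinary bin that posts them. We call this \emph{retaining} $B$.

\medskip\noindent\emph{Placing the big items.}
Let $n$ be the number of big items. If $n\le M_0$, put each one alone in a reserve bin of price $0$.

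Otherwise let $R$ consist of the $GM$ largest big items, and let $P=\min_{i\in R}p_i$. Then $p_i\le P$ for $i\notin R$. Let $W$ be the number of reserve bins of price less than $P$. We have $M_0\le W\le M_0+(G-1)M$, and exactly $W+M$ reserve bins have price at most $P$. Call the instance \emph{large} if $n\ge W+\sigma$.

Audit bins will be filled in increasing order of items. An audit bin $A(N,q)$ that holds $j-1$ items \emph{offers} the current item the price $q_j$ if adding it leaves the contents admissible. We proceed in four steps.
\begin{enumerate}
\item If the instance is large, go through the big items outside $R$ in increasing order. Item $i$ takes its cheapest audit offer if that offer is at most $p_i$. Otherwise it remains unplaced.
\item \emph{Dissolve} every bin of $\pi$ that is not tight, meets $R$, or lost an item in Step 1. These bins originally held at most $L(E+GM+\sigma)=M_0$ items. Dissolve more bins, one at a time, until the dissolved bins account for at least $W+\sigma$ items or no bin is left. They then account for fewer than $W+M$ items. Retain all other bins.
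\item Put each unplaced item outside $R$ alone in a reserve bin of price $0$. There are fewer than $W+M-GM\le M_0$ such items.
\item Go through $R$ in increasing order. Each item takes the cheapest option among its audit offers and the empty reserve bins.
\end{enumerate}
In Step 4 a reserve bin of price at most $P$ is always available. Thus every big item pays at most $\min\{p_i,P\}$. If the instance is not large, then all bins are dissolved and the items outside $R$ pay $0$.

\medskip\noindent\emph{Placing the tiny items.}
Add tiny items to the retained bins until none of the remaining ones fits. Pack the rest as an NE of the proportional rule, which exists and can be found in polynomial time \cite{B06,YZ08}. At most one bin of this NE has load at most $1-\eta$, since otherwise an item of the lighter of two such bins would move to the heavier. Use the overflow bin for that one, and new ordinary bins for the others.

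\medskip\noindent\emph{No item wants to move.}
Shares are nonnegative, so only items with positive payments matter. A tiny item of this kind fits in no retained bin and would pay $2$ in an audit or reserve bin. Its other moves are moves of the proportional game.

Now let $i$ be a big item with a positive payment. It had a turn in Step 1 or Step 4, and it pays no more than any audit offer made to it at that turn. We check all destinations.

The overflow bin charges $2$, an empty ordinary bin charges $1$, and the ordinary bins with only tiny items have no room. If $i$ fits in another retained bin $B$, then $y_i\le1-y(B)<\gamma$, so $i$ now pays at most $p_i=\eta^2$. After the move the bin is still regular, but its posted vector has the wrong length. So $i$ would pay $h(i)/H>\eta/2>\eta^2$.

An occupied reserve bin charges $2$. An empty one does not attract an item of $R$, which could have chosen it in Step 4. If $i\notin R$, the instance is large, so at least $W$ items sit in reserve bins. These bins were filled cheapest first. Hence each empty one has price at least $P$.

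Finally, suppose that $i$ joins an audit bin $A(N,q)$ holding $x_1\prec\cdots\prec x_k$, and becomes its $j$th smallest item. It pays $q_j$ or $2$. At the turn of $i$ this bin held exactly $x_1,\ldots,x_{j-1}$. So if $(x_1,\ldots,x_{j-1},i)$ is admissible, then $q_j$ was offered to $i$, and $i$ does not gain. This covers the case $j\le k$, where $i\prec x_j$. In the remaining case $i$ is the largest item and the new contents are not admissible, so $i$ pays $2$ unless they form an alarm. An alarm is overpriced at $q$, while $q_l\le p_{x_l}$ for all $l\le k$. By \eqref{eq:feas} this forces $q_{k+1}>p_i$, and again $i$ does not gain.
\end{proof}

\subsection{$PoA$ arbitrarily close to one}

\begin{theorem}\label{th:poa}
Every NE of the audited rule uses at most $(1+3\eta)OPT+K+L+1$ bins.
\end{theorem}

Fix an NE. No item pays $2$, so every audit bin has admissible contents. The first lemma describes what one audit bin enforces.

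\begin{lemma}\label{le:audit}
Let $2\le r\le N<L$ and $q\in Q^r$. Let $a_1\prec\cdots\prec a_r$ be big items of total size at most $1$ that are overpriced at $q$. Suppose that $(a_1,\ldots,a_{r-1})$ is $N$-light and that each $a_j$ pays more than $q_j$. Then there are big items $x_1\prec\cdots\prec x_{r-2}\prec a_r$ such that each $x_j$ pays $q_j$ and $(x_1,\ldots,x_{r-2},a_r)$ is $N$-light.
\end{lemma}
\begin{proof}
Let $x_1\prec\cdots\prec x_k$ be the contents of $A(N,q)$, where $k<r$. Let $j$ be the first index for which $j=k+1$ or $a_j\prec x_j$. Then $x_l\preceq a_l\prec a_j$ for all $l<j$. So $a_j$ is not in this bin, and it would be the $j$th smallest item there. By the NE condition, it cannot be able to enter at the price $q_j$.

Suppose that $j\le k$. The contents are $N$-light and $k<N$, so there is room for a second copy of $x_k$, and hence for $a_j$. Deleting the second largest item from the new contents leaves a list that is entrywise at most $(x_1,\ldots,x_k)$, and thus $N$-light. So the new contents are not an alarm. Since $a_j$ is not the largest item, it would pay $q_j$, a contradiction.

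Therefore $j=k+1$. The item $a_j$ fits, because $x_l\preceq a_l$ for all $l\le k$. If $j<r$, the new contents are admissible and $a_j$ would again pay $q_j$. So $j=r$. The list $(x_1,\ldots,x_{r-1},a_r)$ is entrywise at most $(a_1,\ldots,a_r)$, so it is overpriced at $q$. It cannot be an alarm, since then $a_r$ would pay $q_r$. Hence $(x_1,\ldots,x_{r-2},a_r)$ is $N$-light.
\end{proof}

Applying this lemma repeatedly shows that the payments in regular bins are almost dual feasible.

\begin{lemma}\label{le:dual}
Every set of big items from regular bins with total size at most $1$ pays at most $1+3\eta$ in total.
\end{lemma}
\begin{proof}
Suppose that some such set pays more. Discard its items that pay at most $L\gamma$, which loses at most $\eta$. Let $a_1\prec\cdots\prec a_N$ be the remaining items and $u_1,\ldots,u_N$ their payments. Then $N<L$ and $\sum_ju_j>1+2\eta$. Choose $r$ with $u_r$ maximum. Let $v_j$ be the largest element of $Q$ strictly below $u_j$, so that $v_j\ge L\gamma$ and $v_j\ge u_j-\gamma$.

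We claim that for $k=r,r-1,\ldots,1$ there is an $N$-light list $x_1\prec\cdots\prec x_{k-1}\prec a_r$ in which each $x_j$ pays more than $v_j-(r-k)\gamma$. For $k=r$, take $x_j=a_j$. Given such a list for some $k\ge2$, define $q\in Q^k$ by
\[
q_j=v_j-(r-k)\gamma\quad(j<k),\qquad q_k=v_r .
\]
We have $q_j\ge u_j-L\gamma$ for $j<k$, and $q_k\ge u_j-\gamma$ for every $j$. Therefore
\[
q_1+\cdots+q_{k-1}+(N-k+1)q_k\ge\sum_{j=1}^Nu_j-NL\gamma>1+\eta .
\]
Since the list is $N$-light, it is overpriced at $q$. Lemma \ref{le:audit} now gives the list required for $k-1$.

For $k=1$ the claim says that $Na_r\le1$, so $h(a_r)\le1/N$. But $u_r>(1+2\eta)/N$. Thus $a_r$ is overcharged, which is impossible in a regular bin.
\end{proof}

\begin{lemma}\label{le:deficient}
Fewer than $L$ deficient bins contain no tiny item.
\end{lemma}
\begin{proof}
In such a bin the shares are positive and sum to $1>(1+2\eta)H$, so some item is overcharged. We first show that $h$ is constant on the bin. If not, the bin contains items $a_1\prec a_2$ with $h(a_1)\ne h(a_2)$, at least one of which is overcharged. Put $N=1/h(a_1)$. Then $2\le N<L$ and $Na_1\le1<Na_2$. Let $q_j$ be the largest element of $Q$ strictly below the payment of $a_j$. If $a_j$ is overcharged, then $1/h(a_j)$ copies of it fit in a bin, and $q_j/h(a_j)>1+2\eta-L\gamma>1+\eta$. So $(a_1,a_2)$ is overpriced at $q$. Lemma \ref{le:audit} gives $Na_2\le1$, a contradiction.

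Hence all items of the bin have $h=1/N$ for some $N<L$. There are fewer than $N$ of them, because $H<1$. Suppose that two such bins have the same $N$. An overcharged item of the lighter bin then fits in the heavier one. If the heavier bin stays deficient after the move, the item's proportional share drops. If it becomes regular, the item is no longer overcharged. In both cases it gains. So each $N$ occurs at most once.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{th:poa}}
\begin{proof}
Set aside the bins that are not ordinary and the bins of Lemma \ref{le:deficient}. There are at most $K+L$ of them.

If no deficient bin contains a tiny item, then all other used bins are regular. Their number equals the total payment of their big items. Group these items by the bins of an optimal packing. By Lemma \ref{le:dual}, the total is at most $(1+3\eta)OPT$.

Otherwise some tiny item has a positive payment. It would pay $0$ in a regular bin, so every regular bin has load above $1-\eta$. Among the deficient bins with a tiny item, at most one has load at most $1-\eta$. Indeed, given two, a tiny item of the lighter would gain by moving to the heavier, which stays deficient. So the remaining bins number at most $OPT/(1-\eta)+1\le(1+3\eta)OPT+1$.
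\end{proof}

\section{Negative Payments Do Not Help}\label{se:lower}
The lower bound of \cite{DKT19} relies on a fixed bad packing whose items do not want to be alone. A rule with negative payments can break up any prescribed bin, by charging one of its items more than $1$. We therefore build the bad packing adaptively, out of bins that the rule is forced to accept.

\begin{theorem}\label{th:lower}
Every stable neutral local rule has $PoA\ge4/3$, even if its shares are arbitrary real numbers.
\end{theorem}
\begin{proof}
Call a numbered bin with given contents \emph{quiet} if none of its items pays more than it would pay alone. By locality and neutrality, this does not depend on the rest of the packing. Every bin of an NE is quiet. Conversely, a packing into quiet bins is an NE if no item fits in another used bin.

Suppose that $PoA<4/3$. For $n$ items with sizes in $(1/3,3/8)$ we have $OPT=\lceil n/2\rceil$, so for large $n$ an NE has $\Omega(n)$ bins with two items. Likewise, an NE for $n$ items with sizes in $(1/4,1/3)$ has $\Omega(n)$ bins with three items, since using only pairs would give the ratio $3/2$. In both cases we can thus find such quiet bins that avoid any finite set of bin numbers and item names.

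Fix $k$ and let $J_1=(1/3,3/8)$. For $i=1,\ldots,3k$, take many items with distinct sizes in $J_i$, and obtain a quiet bin with a new number that holds two new items of sizes $a_i<b_i$. Put
\[
J_{i+1}=\Bigl(\frac{3a_i+b_i}{4},\ \frac{a_i+b_i}{2}\Bigr)\subset J_i .
\]
Choose $\mu\in J_{3k+1}$ and let $c=1-2\mu\in(1/4,1/3)$. Add $k$ new quiet bins, each with three new items of size $c$.

Every item has size at least $c$. Also $4c>1$, and $a_i+b_i+c>1$ for all $i$. So no item fits in another used bin, and these $4k$ bins form an NE. On the other hand, for $i<3k$,
\[
a_i+b_{i+1}<a_i+\frac{a_i+b_i}{2}<2\mu=1-c .
\]
Hence the $3k-1$ triples $(a_i,b_{i+1},c)$ are feasible, and the three remaining items fit in two bins. Thus $OPT\le3k+1$. Letting $k\to\infty$ gives $PoA\ge4/3$, a contradiction.
\end{proof}

\section{Extension to Selfish Scheduling}\label{se:sched}
We now turn to the model of \cite{CKN09}. There are $m$ identical machines. Each job has a name and a processing time, and chooses a machine so as to minimize its completion time. A \emph{coordination mechanism} gives each machine a scheduling policy that depends only on the jobs that chose it. As in \cite{CKN09}, a machine may delay the release of a job that it has processed. In this section $OPT$ is the optimal makespan. The $PoA$ is the supremum, over all instances and mixed equilibria, of the expected last completion time, delays included, divided by $OPT$.

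\begin{theorem}\label{th:sched}
There is an absolute constant $\delta>0$ such that, for every $m$, some coordination mechanism for $m$ identical machines has $PoA\le5/4-\delta$. In every instance it has a unique equilibrium, even among coarse correlated equilibria. This equilibrium is pure and can be computed in polynomial time.
\end{theorem}

The mechanism makes a job prefer the fuller of two machines with similar loads. Filling a loaded machine up to a safe threshold is an idea from online scheduling; see \cite{CKK12} for sorted jobs. Our thresholds must depend on the job alone, since a policy cannot see the other machines.

Let $T=\{1.45,1.46,\ldots,3.50\}$. Consider a job of size $w$ and a load $\ell$. If $0<\ell\le3.5w$, their \emph{level} is the least $\tau\in T$ with $\ell\le\tau w$. Define
\[
F(\ell,w)=\begin{cases}(1+\tau)w,&\text{if $0<\ell\le3.5w$ and the level is $\tau$};\\ \ell+w,&\text{if $\ell=0$ or $\ell>3.5w$}.\end{cases}
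\]
This function is nondecreasing in $\ell$, and $F(\ell,w)\ge\ell+w$.

\paragraph{Algorithm Level Fit.} Take the jobs in nonincreasing order of size. Put each job $w$ on a machine whose current load $\ell$ minimizes $F(\ell,w)$, breaking ties in favor of the larger load. Call this minimum the \emph{value} of the job.

\begin{proposition}\label{pr:fit}
There is an absolute constant $\delta_0>0$ such that every job has value at most $(5/4-\delta_0/4)OPT$. In particular, this bounds the makespan of Level Fit.
\end{proposition}

Fix a job $x$, delete all later jobs, and scale so that the remaining instance has $OPT=1$. Every job now has size at least $x$. Let $\ell<1$ be the least load just before $x$ is placed, so that $x$ has value $F(\ell,x)$. If $\ell=0$, this value is at most $1$. So assume that $\ell>0$. There are then more than $m$ jobs, and hence $x\le1/2$.

Below, the contents of the machines are those just before $x$ is placed. Call a weighting of the jobs \emph{valid} if $x$ has positive weight and every set of jobs of total size at most $1$ has weight at most $1$. Since $OPT=1$, under a valid weighting some machine has weight less than $1$.

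\begin{lemma}\label{le:weights}
If $x>1/3$, then $\ell\le1-x$. If $1/4<x\le1/3$, then $\ell\le\max\{3/2-2x,\ 0.91\}$.
\end{lemma}
\begin{proof}
Let $x>1/3$. Give weight $1$ to jobs larger than $1-x$, and weight $1/2$ to the others. This weighting is valid. If $\ell>1-x$, every machine has weight at least $1$, a contradiction.

Now let $1/4<x\le1/3$ and $t=\max\{1-2x,\,0.41\}$, so that $x<t<1/2$. Suppose that $\ell>1/2+t$. In both weightings below, jobs larger than $1-x$ have weight $1$, and all jobs have weight at least $1/3$. A job that is alone on its machine is larger than $0.91>1-x$. So we only need to check machines with exactly two jobs.

Suppose first that every such machine has a job larger than $1/2$. Use the weight $1/3$ on $[x,1/2]$ and $2/3$ on $(1/2,1-x]$. This is valid because $x>1/4$, and every machine has weight at least $1$.

Otherwise some machine holds exactly two jobs, first $a$ and then $b$, with $a\le1/2$. Then $b>t$ and $a<1.45b$, so $b$ was placed at level $1.45$. Use the weights
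\[
1/3\text{ on }[x,t],\qquad 1/2\text{ on }(t,1-t),\qquad 2/3\text{ on }[1-t,1-x].
\]
This is valid: in a feasible triple every job is at most $1-2x\le t$, and a job of size at least $1-t$ can only share with a job of size at most $t$. Consider a machine with exactly two jobs, first $a'$ and then $b'$. If $b'>t$, its weight is at least $1$. If $b'\le t$, then $a'>1/2\ge a$, and $b'$ came after $b$. Empty machines are used first, so $a'$ was alone on its machine when $b$ was placed. As $b$ chose the smaller load $a$, we must have $a'>1.45b>1.45t>1-t$. This machine also has weight at least $1$, a contradiction.
\end{proof}

Lemma \ref{le:weights} already gives the bound $5/4$. To go below it, we must exclude the case in which $x$ is close to $1/4$ and $\ell$ is close to $1$.

\begin{lemma}\label{le:gap}
There is an absolute constant $\delta_0\in(0,0.001]$ such that $\min\{\ell,4x\}\le1-\delta_0$.
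\end{lemma}
\begin{proof}
Put $\beta=\min\{\ell,4x\}$ and assume that $\beta>0.999$, so that $x>0.249$. We replace the contents of each machine by a \emph{template} of total size at least $\beta$, obtained by deleting or shrinking jobs. The number of distinct templates will be bounded by an absolute constant.

A machine with at least four jobs gets the template $(x,x,x,x)$. On a machine with at most three jobs and load above $1.1$, round each size down to a multiple of $0.01$. Every other machine has at most three jobs and load at most $1.1<4.5x$. Each of its jobs after the first was therefore placed at some level. Call the sequence of these levels the \emph{pattern} of the machine.

We claim that two machines with the same pattern have entrywise comparable lists of sizes. This is clear if they have one job. Otherwise let their first two jobs be $(a,b)$ and $(a',b')$, where $b$ was placed before $b'$, both at level $\tau$. Then $b\ge b'$. When $b$ was placed, the second machine had load $a'\le\tau b'\le\tau b$, so the tie-breaking rule gives $a\ge a'$. Suppose that there are third jobs $c$ and $c'$, both at level $\tau'$. If $c$ came first, then $c\ge c'$ and we are done. If $c'$ came first, the first machine then had load $a+b\le\tau'c\le\tau'c'$. The tie-breaking rule gives $a'+b'\ge a+b$, so $(a,b)=(a',b')$ and the lists are again comparable. This proves the claim. For each pattern, use its least list as the template of all its machines.

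Let $S$ consist of $x$ and the sizes that occur in templates. Then $|S|$ is bounded by an absolute constant, and all sizes in $S$ are at least $0.24$. Consider the linear program in the variables $\theta$ and $y_s\ge0$, $s\in S$, that maximizes $\theta$ subject to
\begin{align*}
y(C)&\le1&&\text{for every multiset $C$ over $S$ of total size at most }1,\\
y(B)&\ge\theta&&\text{for every template $B$ and for }B=(x,x,x,x).
\end{align*}
Taking $y_s=s$ shows that its value is at least $\beta$. Its value is less than $1$. Otherwise the $m$ templates and the job $x$ would have total weight at least $m+1/4$, although they fit on $m$ machines of capacity $1$.

Each multiset above has at most four elements. So the program has boundedly many variables and bounded integer coefficients. Up to renaming variables, only finitely many such programs exist over all instances and all $m$. Choose $\delta_0\in(0,0.001]$ so that none of them has its value in $(1-\delta_0,1)$. Then $\beta\le1-\delta_0$.
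\end{proof}

\noindent\textbf{Proof of Proposition \ref{pr:fit}}
\begin{proof}
Suppose first that $\ell\le3.5x$. If $x\le0.275$, then $F(\ell,x)\le4.5x\le1.2375$. If $x>0.275$, we use $F(\ell,x)\le\max\{2.45x,\ \ell+1.01x\}$. The first term is at most $1.225$. By Lemma \ref{le:weights}, the second is at most
\[
\max\{1.005,\ \ 1.5-0.99\cdot0.275,\ \ 0.91+1.01/3\}<1.247 .
\]

Now suppose that $\ell>3.5x$. Then $F(\ell,x)=\ell+x$ and $x<2/7$. If $4x\le1-\delta_0$, then $\ell+x\le5/4-\delta_0/4$. Otherwise $\ell\le1-\delta_0$ by Lemma \ref{le:gap}, which suffices when $x\le1/4+\delta_0/2$. For larger $x$, Lemma \ref{le:weights} gives $\ell+x\le\max\{3/2-x,\ 0.91+x\}\le5/4-\delta_0/2$.
\end{proof}

It remains to turn Level Fit into local policies. We break ties by small delays, following \cite{CKN09}.

\bigskip
\noindent\textbf{Proof of Theorem \ref{th:sched}}
\begin{proof}
Fix an integer $J\ge100$. For a job with processing time $p$, let $u$ be the integer power of two with $Ju\le p<2Ju$. Its \emph{rounded size} is $w=u\lceil p/u\rceil\le(1+1/J)p$. The rounded size of any job at least as long is a multiple of $u$, and is at least $w$.

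Order the jobs by nonincreasing processing time, breaking ties by name. Machine $j\in\{1,\ldots,m\}$ processes its jobs in this order. If the jobs ahead of a given job on that machine have total rounded size $\ell$, the job is released at time
\[
F(\ell,w)+\frac{u}{2+m\ell/u+j}.
\]
This policy is local. It is feasible because the job has been processed by time $\ell+w\le F(\ell,w)$.

For a fixed job, $\ell$ and $w$ are multiples of $u$, and $0.01w\ge u$. So distinct values of $F(\ell,w)$ differ by at least $u/2$. The second term lies in $(0,u/2)$ and strictly decreases in the lexicographic order of $(\ell,j)$. Hence, given the choices of the earlier jobs, a job has a unique best machine, regardless of what the later jobs do. This machine is a Level Fit choice for the rounded sizes.

The resulting assignment is a pure NE. By induction along the order, in any coarse correlated equilibrium each job uses its machine in this assignment with probability one, since otherwise it would gain by always choosing that machine. By Proposition \ref{pr:fit}, every completion time is at most
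\[
\Bigl(\frac54-\frac{\delta_0}{4}\Bigr)\Bigl(1+\frac1J\Bigr)OPT+\frac{OPT}{J}.
\]
For a large absolute constant $J$, this is at most $(5/4-\delta_0/8)OPT$.
\end{proof}

\section{Conclusion}\label{se:con}
Together with \cite{WZ22}, our results determine the best $PoA$ of stable local rules for selfish bin packing. It is exactly $4/3$ when every bin must balance its budget, and its infimum is $1$ when finitely many bins are exempt. The audited rule gives up the monotonicity and fairness requirements considered in \cite{WZ22}, and we make no claim that improving moves converge under it. It remains open whether a $PoA$ close to one is compatible with such convergence, and how few exceptional bins suffice. For identical machines, the optimal $PoA$ of a coordination mechanism is below $5/4$, but its value is unknown.

\begin{thebibliography}{99}

\bibitem{B06} V. Bil\`o. On the packing of selfish items. In {\em Proceedings of IPDPS}, 2006.

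\bibitem{C21} X. Chen, Q. Nong, and Q. Fang. An improved mechanism for selfish bin packing. {\em Journal of Combinatorial Optimization}, 42(3):636--656, 2021.

\bibitem{CKK12} T.C.E. Cheng, H. Kellerer, and V. Kotov. Algorithms better than LPT for semi-online scheduling with decreasing processing times. {\em Operations Research Letters}, 40(5):349--352, 2012.

\bibitem{CGS17} G. Christodoulou, V. Gkatzelis, and A. Sgouritsa. Cost-sharing methods for scheduling games under uncertainty. In {\em Proceedings of EC}, 2017.

\bibitem{CKN09} G. Christodoulou, E. Koutsoupias, and A. Nanavati. Coordination mechanisms. {\em Theoretical Computer Science}, 410(36):3327--3336, 2009. Preliminary version in ICALP 2004.

\bibitem{DIN99} X. Deng, T. Ibaraki, and H. Nagamochi. Algorithmic aspects of the core of combinatorial optimization games. {\em Mathematics of Operations Research}, 24(3):751--766, 1999.

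\bibitem{D26} I. Doron-Arad. Additive $\Omega(\log^* OPT)$ gap for bin packing with three items per bin. arXiv:2611.09447, 2026.

\bibitem{DKT19} G. D\'osa, H. Kellerer, and Z. Tuza. Using weight decision for decreasing the price of anarchy in selfish bin packing games. {\em European Journal of Operational Research}, 278(1):160--169, 2019.

\bibitem{EK11} L. Epstein and E. Kleiman. Selfish bin packing. {\em Algorithmica}, 60(2):368--394, 2011.

\bibitem{FL81} W. Fernandez de la Vega and G.S. Lueker. Bin packing can be solved within $1+\varepsilon$ in linear time. {\em Combinatorica}, 1(4):349--355, 1981.

\bibitem{GG61} P.C. Gilmore and R.E. Gomory. A linear programming approach to the cutting-stock problem. {\em Operations Research}, 9(6):849--859, 1961.

\bibitem{GPS21} V. Gkatzelis, E. Pountourakis, and A. Sgouritsa. Resource-aware cost-sharing mechanisms with priors. arXiv:2106.01588, 2021.

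\bibitem{G69} R.L. Graham. Bounds on multiprocessing timing anomalies. {\em SIAM Journal on Applied Mathematics}, 17(2):416--429, 1969.

\bibitem{ILMS09} N. Immorlica, L. Li, V.S. Mirrokni, and A.S. Schulz. Coordination mechanisms for selfish scheduling. {\em Theoretical Computer Science}, 410(17):1589--1598, 2009.

\bibitem{KK82} N. Karmarkar and R.M. Karp. An efficient approximation scheme for the one-dimensional bin-packing problem. In {\em Proceedings of FOCS}, pages 312--320, 1982.

\bibitem{K13} K. Kollias. Nonpreemptive coordination mechanisms for identical machines. {\em Theory of Computing Systems}, 53(3):424--440, 2013.

\bibitem{KP99} E. Koutsoupias and C. Papadimitriou. Worst-case equilibria. In {\em Proceedings of STACS}, pages 404--413, 1999.

\bibitem{M99} E. Maskin. Nash equilibrium and welfare optimality. {\em Review of Economic Studies}, 66(1):23--38, 1999.

\bibitem{N18} Q.Q. Nong, T. Sun, T.C.E. Cheng, and Q.Z. Fang. Bin packing game with a price of anarchy of 3/2. {\em Journal of Combinatorial Optimization}, 35(2):632--640, 2018.

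\bibitem{O26} OpenAI. Additive hardness and unbounded configuration gaps in bin packing. Preprint, github.com/openai/math, 2026.

\bibitem{SSW00} S. Seiden, J. Sgall, and G.J. Woeginger. Semi-online scheduling with decreasing job sizes. {\em Operations Research Letters}, 27(5):215--221, 2000.

\bibitem{WZ22} C. Wang and G. Zhang. Best cost-sharing rule design for selfish bin packing. arXiv:2204.09202, 2022.

\bibitem{YZ08} G. Yu and G. Zhang. Bin packing of selfish items. In {\em Proceedings of WINE}, pages 446--453, 2008.

\bibitem{ZZ20} C. Zhang and G. Zhang. From packing rules to cost-sharing mechanisms. {\em Journal of Combinatorial Optimization}, published online, 2020.

\end{thebibliography}
\end{document}
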